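\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\def\Pr{\mathrm{Pr}}
\def\Rfn{\mathrm{Rfn}}
\def\Log{\mathrm{Log}}
\def\IS{I\Sigma_1}
\def\C{\mathcal{C}}
\def\Grz{\mathbf{Grz}}

\begin{document}
\title{Which Modal and Intermediate Logics Have a Provability Interpretation?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2017, Akbar Tabatabai interpreted nested boxes as provability in an increasing hierarchy of arithmetical theories. He proved that \textbf{K4}, \textbf{KD4}, \textbf{S4}, \textbf{GL} and \textbf{GLS} are sound and complete for suitable classes of these provability models, and that the extensions of \textbf{KD45} have no model. We determine exactly which normal modal logics have a provability model. Above \textbf{S4}, they are the logics contained in Grzegorczyk's logic \textbf{Grz}, although only \textbf{S4} itself is complete for a class of models. We then prove a general completeness theorem and characterize the cofinal subframe logics that are sound and complete for some class. Finally, we show that an intermediate logic has a BHK model iff it is contained in the logic \textbf{KC} of weak excluded middle, and that only \textbf{IPC} is complete.
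\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Provability in a Hierarchy of Theories}
G\"odel \cite{G} proposed $\mathbf{S4}$ as a calculus of informal provability, and observed that its box cannot mean provability in one formal theory. That reading leads instead to Solovay's logics $\mathbf{GL}$ and $\mathbf{GLS}$ \cite{So}. Artemov \cite{Art} recovered $\mathbf{S4}$ by using explicit proofs. Akbar Tabatabai \cite{AT} recovered it while keeping ordinary provability predicates. His \emph{provability models} consist of a model of arithmetic and theories $T_0\subseteq T_1\subseteq\cdots$, and an outer box must refer to a later theory than the boxes in its scope.

The main theorem of \cite{AT} has a positive and a negative part. Each of $\mathbf{K4}$, $\mathbf{KD4}$, $\mathbf{S4}$, $\mathbf{GL}$ and $\mathbf{GLS}$ is the logic of a class of provability models, whereas no extension of $\mathbf{KD45}$ is sound in even one model. Through G\"odel's translation, $\mathbf{IPC}$ is the logic of a class of BHK models, whereas classical logic has no BHK model. The papers \cite{AT2,AT3} develop the approach for languages with indexed connectives.

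These results concern particular logics, and they raise two general questions. Which logics are sound in some provability model? Which are sound and complete for some class of models? For a single theory, the corresponding classification is due to Artemov, Visser, Japaridze and Beklemishev (see \cite{AB}). Pairs of theories are studied in bimodal provability logic, for example in \cite{Bek}. We know of no earlier classification for the hierarchical semantics. (The provability models of \cite{MS} are a different notion.)

\subsection{The Main Idea and the Main Results}
The answers depend on how fast the hierarchy grows. If every theory proves the consistency of its predecessor, then all finite reflexive transitive frames can be embedded in it, and only theorems of $\mathbf{S4}$ are true. But a hierarchy may also pause for longer and longer between its reflection steps. One can then use L\"ob's theorem within a pause and reflection between pauses. Such a slow hierarchy validates more than $\mathbf{S4}$, and we show that it validates as much as any model of infinite height can.

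Let $A^{\boxdot}$ be the result of replacing every $\Box B$ in $A$ by $\boxdot B=B\wedge\Box B$, and put $L^{\boxdot}=\{A\mid A^{\boxdot}\in L\}$. Let $\mathbf{Ver}$ be the logic of one irreflexive point.

\begin{thm}\label{A}
A normal modal logic $L$ is sound in some provability model iff $L\subseteq\mathbf{Ver}$ or $L^{\boxdot}\subseteq\Grz$. In particular, a normal logic containing $\Box p\to p$ has a provability model iff it is contained in $\Grz$. One model, consisting of $\mathbb N$ and sound theories, serves for all $L$ with $L^{\boxdot}\subseteq\Grz$.
\end{thm}

This is the optimal form of the negative part of the main theorem of \cite{AT}. For instance, $\mathbf{KD5}$, $\mathbf{KDB}$ and $\mathbf{S4.2}$ have no model, while $\mathbf{S4.1}$ and $\Grz$ have one. By work of Goldblatt, Boolos, and Kuznetsov and Muravitsky, $\Grz$ is the logic of ``true and provable'' (see \cite{Bo}). In our model, every box is a provability predicate alone.

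For the second question, call a finite transitive frame $G$ a \emph{cover} of $F$ if some p-morphism from $G$ onto $F$ sends irreflexive points to irreflexive points.

\begin{thm}\label{B}
\begin{itemize}
\item[$(i)$] A class of provability models either validates $\Box\neg\Box\bot\to\Box\bot$ or validates only theorems of $\mathbf{S4}$. Hence no consistent proper extension of $\mathbf{S4}$ is the logic of a class.
\item[$(ii)$] Let $L$ be a normal extension of $\mathbf{K4}$ with the finite model property. If its finite frames are closed under covers, then $L$ is the logic of a class of provability models.
\item[$(iii)$] A cofinal subframe logic is the logic of a class of provability models iff its finite frames are closed under covers.
\end{itemize}
\end{thm}

There are continuum many cofinal subframe logics, and they include $\mathbf{K4}$, $\mathbf{KD4}$, $\mathbf{S4}$ and $\mathbf{GL}$. Thus one criterion explains why these four are logics of classes of models. It also admits the normal extensions of $\mathbf{K4}$ by $\Box^n(\Box p\to p)$, and it excludes $\mathbf{K4.3}$, $\mathbf{GL.3}$ and $\Grz$.

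\begin{thm}\label{Cthm}
\begin{itemize}
\item[$(i)$] An intermediate logic has a BHK model iff it is contained in $\mathbf{KC}=\mathbf{IPC}+(\neg p\vee\neg\neg p)$.
\item[$(ii)$] No intermediate logic other than $\mathbf{IPC}$ is sound and complete for the BHK interpretation in a class of provability models.
\end{itemize}
\end{thm}

Two limits should be stated. First, the equivalence in Theorem \ref{B}$(iii)$ does not extend to all logics with the finite model property (Example \ref{ex}), and we do not have a completeness criterion for arbitrary logics. Second, Theorem \ref{A} extends to the non-normal logics that contain every $\neg\Box^m\bot$, such as $\mathbf{GLS}$, but we do not settle it for the remaining non-normal logics. Completeness refers throughout to formulas rather than infinite sequents.

\section{Preliminaries}
\subsection{Modal and Intermediate Logics}
A \emph{modal logic} contains $\mathbf K$ and is closed under modus ponens and substitution. It is \emph{normal} if it is also closed under necessitation. We write $\Diamond$ for $\neg\Box\neg$ and $d(A)$ for the modal depth of $A$.

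A \emph{frame} is a finite set with a transitive relation $R$. We write $x\le y$ if $xRy$ or $x=y$, and $x<y$ if $xRy$ but not $yRx$. A cluster is \emph{final} if no point is strictly above it. A \emph{tree} is a rooted irreflexive frame in which the predecessors of each point form a chain. A p-morphism is \emph{strict} if it sends irreflexive points to irreflexive points. By unravelling along chains of clusters, every rooted frame has a rooted cover in which each set $\{x\mid x\le y\}$ is linearly preordered by $\le$.

A subframe $Y$ is \emph{cofinal} if every point accessible from $Y$ is $\le$ some point of $Y$. A \emph{cofinal subframe logic} is the logic of a class of transitive Kripke frames closed under cofinal subframes. We use the following known facts.

\begin{thm}\label{known}
\begin{itemize}
\item[$(i)$] (See \cite{CZ}.) $\mathbf{S4}$ is the logic of reflexive frames. $\Grz$ and $\mathbf{IPC}$ are the modal and the intermediate logic of the orders $(W,\le)$, where $W$ is a tree. $\mathbf{KC}$ is valid on finite partial orders with a greatest element.
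\item[$(ii)$] (Zakharyaschev \cite{Z}.) A cofinal subframe logic has the finite model property, and its frames are closed under cofinal subframes.
\item[$(iii)$] (Jankov \cite{Ja}; see also \cite{JY}.) An intermediate logic not contained in $\mathbf{KC}$ contains a formula built from atoms by $\wedge,\vee,\to$ that is not in $\mathbf{IPC}$.
\end{itemize}
\end{thm}

\subsection{Solovay's Construction}
Theories are r.e., provably extend $\IS$, and come with standard $\Sigma_1$ provability predicates. Put
\[
U_0=\IS,\qquad U_{k+1}=U_k+\Rfn(U_k),\qquad U=\textstyle\bigcup_kU_k,
\]
where $\Rfn$ is local reflection. These theories are sound. We use their natural numerations, so that $\IS$ proves each inclusion $U_k\subseteq U_{k+1}\subseteq U$.

The next lemma is Solovay's construction \cite{So}. We let the theory depend on the node, as is customary in bimodal provability logic.

\begin{lem}\label{sol}
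Let $(W,\prec)$ be a finite strict partial order with least element $r$, and let $V_a$ be a theory for each $a\ne r$. There are sentences $S_a$, $a\in W$, such that $\IS$ proves:
\begin{itemize}
\item[(S1)] exactly one $S_a$ holds;
\item[(S2)] $S_a\to\Pr_{\IS}(\bigvee_{b\succeq a}S_b)$;
\item[(S3)] $S_a\to\neg\Pr_{V_b}(\neg S_b)$, for $a\prec b$;
\item[(S4)] $S_a\to\Pr_{V_a}(\bigvee_{b\succ a}S_b)$, for $a\neq r$.
\end{itemize}
\end{lem}
\begin{proof}
By the fixed point lemma, let $S_a$ say that the following function $h$ is eventually equal to $a$. Put $h(0)=r$. Let $h(s+1)$ be the first $b\succ h(s)$, in a fixed enumeration, such that $\Pr_{V_b}(\neg S_b)$ has a witness $\le s$. If there is none, put $h(s+1)=h(s)$. Monotonicity of $h$ gives (S1), and together with $\Sigma_1$-completeness it gives (S2). If (S3) failed, $h$ would leave $a$. Finally, $h$ enters $a\ne r$ only if $\Pr_{V_a}(\neg S_a)$, which with (S2) gives (S4).
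\end{proof}

\section{Provability Models}
We recall the semantics of \cite{AT} and then restate it in a form that needs no bookkeeping of witnesses.

\subsection{Definitions}
\begin{dfn}
A \emph{provability model} is a pair $(M,\{T_n\}_{n=0}^\infty)$ such that $M\vDash\IS$ and each inclusion $\IS\subseteq T_n\subseteq T_{n+1}$ is provable in $\IS$. We write $\Box_n$ for $\Pr_{T_n}$ and $\Diamond_n$ for $\neg\Box_n\neg$.

The \emph{readings} of a modal formula are defined inductively. An atom or a constant is its own reading. The readings of a Boolean compound are the corresponding compounds of readings. A reading of $\Box B$ is an expression $\Box_n(B_1\vee\dots\vee B_k)$, where $k\geq1$, the $B_i$ are readings of $B$, and $n$ exceeds every index in them.

For a class $\C$ of provability models, $\C\vDash A$ means that some finite disjunction of readings of $A$ holds in every member of $\C$, under every substitution $\sigma$ of arithmetical sentences for atoms. The \emph{logic of} $\C$ is $\Log(\C)=\{A\mid\C\vDash A\}$. A logic $L$ is \emph{sound in} $\mathfrak M$, or \emph{has the model} $\mathfrak M$, if $L\subseteq\Log(\mathfrak M)$.
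\end{dfn}

In the terminology of \cite{AT}, a reading is an expansion together with a witness. Note that the set $\Log(\C)$ need not be closed under modus ponens.

\subsection{Strong Truth}
A formula is in \emph{negation normal form} (NNF) if it is built from literals, $\top$ and $\bot$ by $\wedge,\vee,\Box,\Diamond$. Pushing negations inward preserves readings up to provable equivalence, and we do it silently. For $C$ in NNF and $n\ge d(C)$, define $C^{[n]}$ as follows. The operation fixes literals and constants, commutes with $\wedge$ and $\vee$, and
\[
(\Diamond D)^{[n+1]}=\Diamond_nD^{[n]},\qquad
(\Box D)^{[n+1]}=\bigwedge_{d(D)\le k\le n}\Box_kD^{[k]}.
\]
A \emph{world} is a complete consistent extension of $\IS$. We identify a model with its theory. Given a hierarchy and a substitution, $w\Vdash_nC$ means that the arithmetical sentence given by $C^{[n]}$ belongs to $w$.

\begin{lem}\label{crit}
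If $w\Vdash_{n+1}C$ and $n\geq d(C)$, then $w\Vdash_nC$. Moreover, $\C\nvDash A$ iff for arbitrarily large $n$ there are a model in $\C$ and a substitution with $M\Vdash_n\neg A$.
\end{lem}
\begin{proof}
It suffices to show that, provably in $\IS$, $C^{[n]}$ implies every reading of $C$ with indices below $n$, and follows from a fixed finite set of such readings. We use induction on $C$, with distributivity for $\vee$.

A reading $\Box_k\bigvee_iD_i$ of $\Box D$ has $k\ge d(D)$ and follows from $\Box_kD^{[k]}$. Conversely, $\Box_kD^{[k]}$ follows from finitely many readings $\Box_kD_i$. The readings of $\Diamond D$ are equivalent to formulas $\Diamond_k\bigwedge_iD_i$. For $k\le n$ they all follow from $\Diamond_nD^{[n]}$, and one of them, with $k=n$, implies it.
\end{proof}

Write $w\leadsto_nv$ if $\Box_n\phi\in w$ implies $\phi\in v$ for all sentences $\phi$. Compactness and the derivability conditions give the following facts, which we use freely.
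\begin{itemize}
\item $\Diamond_n\phi\in w$ iff $\phi\in v$ for some $v$ with $w\leadsto_nv$.
\item If $w\leadsto_nv$, then $T_n\subseteq v$ and $w\leadsto_kv$ for all $k\le n$.
\item $\Sigma_1$ sentences are preserved along $\leadsto_0$. Hence $w\leadsto_0v\leadsto_nv'$ implies $w\leadsto_nv'$, and the property $w\Vdash_n\Box D$ is preserved along $\leadsto_0$.
\item $w\Vdash_n\Box D$ iff $v\Vdash_kD$ whenever $d(D)\le k<n$ and $w\leadsto_kv$.
\end{itemize}

When a formula $C$ in NNF is fixed, let $\Phi$ be the set of its subformulas and let $d=d(C)$. A \emph{Hintikka set} is a subset of $\Phi$ that contains neither $\bot$ nor complementary literals, contains both conjuncts of each of its conjunctions, and contains a disjunct of each of its disjunctions. For $n\ge d$, the sets
\[
t_n(w)=\{D\in\Phi\mid w\Vdash_nD\}
\]
are Hintikka sets, and they decrease with $n$. The \emph{box part} of a set consists of its members of the form $\Box D$. We write it as $\Box\Gamma$, and put $\Gamma^+=\Gamma\cup\Box\Gamma$.

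Now let $W$ be a finite set with a valuation and two relations $R_\Box$ and $R_\Diamond$. We evaluate formulas in NNF on $W$, using $R_\Box$ for $\Box$ and $R_\Diamond$ for $\Diamond$. For an ordinary frame, both relations are $R$. The \emph{diagram} $\delta_W$, a version of the Jankov--Fine formula, is the conjunction of ``exactly one of the atoms $p_x$, $x\in W$, holds'' with all formulas
\[
p_x\to\Box\bigvee_{xR_\Box y}p_y\qquad\text{and}\qquad p_x\to\Diamond p_y\quad(xR_\Diamond y).
\]

\begin{lem}\label{truth}
Let $Q_x$, $x\in W$, be sentences such that $\IS$ proves that they are pairwise incompatible and that $Q_x\to\Box_0\bigvee_{xR_\Box y}Q_y$. Put
\[
\Delta_k=\bigwedge_{xR_\Diamond y}(Q_x\to\Diamond_kQ_y),\qquad p^\sigma=\bigvee_{x\vDash p}Q_x.
\]
Suppose that $M\vDash Q_r$ and $M\vDash\Delta_k\wedge\Box_{k+1}\Delta_k$ for all $k<N$. If $r\vDash C$ and $d(C)\le N$, then $M\Vdash_NC$.
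\end{lem}
\begin{proof}
For $k\le N$, call a world $k$-correct if it contains $\Delta_j$ for all $j<k$ and $\Box_{j+1}\Delta_j$ for all $j<N$. If $w$ is $k$-correct, $j<k$ and $w\leadsto_jv$, then $v$ is $j$-correct.

We show by induction on $D$ that $x\vDash D$ implies $w\Vdash_kD$, whenever $k\ge d(D)$ and $w$ is a $k$-correct world containing $Q_x$. Literals and Boolean connectives are immediate. For $\Box$, every $\leadsto_j$-successor of $w$ contains some $Q_y$ with $xR_\Box y$. For $\Diamond$, the sentence $\Delta_{k-1}$ supplies a $\leadsto_{k-1}$-successor containing any prescribed $Q_y$ with $xR_\Diamond y$. In both cases the induction hypothesis applies to the successor.
\end{proof}

\section{The Logic \textbf{Grz} and the Existence of Models}
Solovay's function for a strong theory lets us prove that each strictly higher node is consistent. A weaker theory knows at least that the function does not move down. This suggests reading diamonds strictly and boxes reflexively.

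\begin{dfn}
A set of formulas in NNF is \emph{tree-satisfiable} if it holds at the root of some tree, under some valuation, with $R_\Box={\le}$ and $R_\Diamond={<}$. Let $\Lambda$ be the set of all $A$ such that $\neg A$ is not tree-satisfiable. A provability model has \emph{infinite height} if $M\vDash\neg\Box_n^m\bot$ for all $n$ and $m$.
\end{dfn}

\subsection{The Upper Bound}
\begin{thm}\label{upper}
If $\mathfrak M$ has infinite height, then $\Log(\mathfrak M)\subseteq\Lambda$.
\end{thm}
\begin{proof}
Let $\neg A$ be tree-satisfied at the root $r$ of $W$, and let $N\ge d(A)$. Apply Lemma \ref{sol} to $W$ with every $V_a=T_N$. By (S4) and induction, a node $x\ne r$ of height $h$ satisfies $\IS\vdash S_x\to\Box_N^{h+1}\bot$. Hence $M\vDash S_r$. Put $Q_x=S_x$ in Lemma \ref{truth}. Its hypotheses follow from (S1)--(S3), since every $\Delta_k$ with $k<N$ is provable in $\IS$. Thus $M\Vdash_N\neg A$, and Lemma \ref{crit} gives $\mathfrak M\nvDash A$.
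\end{proof}

\subsection{Soundness in a Slow Hierarchy}
Let $\mathfrak S=(\mathbb N,\{T_n\})$, where $T_n=U_{\lfloor\sqrt n\rfloor}$ and equal theories have the same provability predicate.

\begin{thm}\label{slow}
$\Log(\mathfrak S)=\Lambda$.
\end{thm}
\begin{proof}
The theories are sound, so Theorem \ref{upper} gives one inclusion. For the other, let $A\in\Lambda$ and let $C$ be the NNF of $\neg A$. For $n\ge d$, let $X_n$ be the family of all $\Theta\subseteq\Phi$ such that $\Theta\subseteq t_n(w)$ for some substitution and some world $w\supseteq T_n$. These finite families decrease, so there is $a$ such that $X_n=X_a$ for all $n\ge a$. Call a subset of $\Phi$ \emph{bad} if it is not tree-satisfiable. Supersets of bad sets are bad.

\medskip\noindent\textbf{Claim.} No member of $X_a$ is bad.\medskip

Suppose otherwise. Choose a bad $\Theta_0\in X_a$ whose box part $\Box\Gamma$ has the largest possible size, and which is maximal under inclusion subject to this. Choose $j$ with $j^2>a$ and $2j\ge d$, and put $n=j^2+d$. Then $T_n\vdash\Rfn(T_a)$, and $\Box_{j^2},\dots,\Box_n$ are the same predicate. By induction on $D$, the sentences $D^{[k]}$ and $D^{[k+1]}$ are provably equivalent when $j^2+d(D)\le k\le n$. Hence $t_n(w)=t_{n+1}(w)$ for every world $w$.

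Fix a substitution and a world $w_0\supseteq T_n$ with $\Theta_0\subseteq t_n(w_0)$. By maximality, $t_a(w_0)=\Theta_0$. For $D\in\Gamma$ we have $\Box_aD^{[a]}\in w_0$, so reflection gives $w_0\Vdash_aD$. Therefore $\Gamma^+\subseteq\Theta_0$. Define the arithmetical sentence
\[
\beta=\bigvee\Big\{\bigwedge_{D\in\Theta}D^{[n]}\ \Big|\ \Gamma^+\subseteq\Theta\subseteq\Phi,\ \Theta\text{ bad}\Big\}.
\]
Then $\beta\in w_0$.

Let $w\supseteq T_n$ be any world containing $\beta$. The set $t_n(w)$ is bad, belongs to $X_a$ and contains $\Gamma^+$. So its box part is exactly $\Box\Gamma$. Suppose that $\Gamma^+\cup\{E\}$ were tree-satisfiable for every $\Diamond E\in t_n(w)$. Put a new root below the corresponding trees, and make exactly the atoms in $t_n(w)$ true there. By induction, every member of $t_n(w)$ holds at the new root; for boxes we use $\Gamma\subseteq t_n(w)$. This contradicts badness.

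Hence $\Gamma^+\cup\{E\}$ is bad for some $\Diamond E\in t_n(w)=t_{n+1}(w)$. Choose $v$ with $w\leadsto_nv$ and $v\Vdash_nE$. Since $\Box\Gamma\subseteq t_{n+1}(w)$, we also have $\Gamma^+\subseteq t_n(v)$. So $\beta\in v$, and $\Diamond_n\beta\in w$.

As $w$ was arbitrary, $T_n\vdash\beta\to\Diamond_n\beta$. L\"ob's theorem gives $T_n\vdash\neg\beta$, contrary to $\beta\in w_0$. This proves the claim.

Since $\{C\}$ is bad and $\mathbb N\vDash T_a$, no substitution gives $\mathbb N\Vdash_aC$. By Lemma \ref{crit}, $\mathfrak S\vDash A$.
\end{proof}

\subsection{The Characterization}
\begin{lem}\label{boxdot}
For every modal logic $L$, we have $L\subseteq\Lambda$ iff $L^\boxdot\subseteq\Grz$.
\end{lem}
\begin{proof}
If $A\notin\Grz$, then $\neg A$ holds at the root of some $(W,\le)$, where $W$ is a tree. The same valuation tree-satisfies $\neg A^\boxdot$, since the translation turns $\Diamond D$ into $D\vee\Diamond D$. So $A^\boxdot\notin\Lambda$. This gives the direction from left to right.

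Conversely, let $A\in L$, and let $\neg A$ be tree-satisfied at the root $r$ of $W$. Let $A'\in L$ be obtained by substituting $\bigvee_{x\vDash p}p_x$ for each $p$. Put $\chi=p_r\wedge\Box^{d(A)}\delta_W$, where $R_\Box={\le}$ and $R_\Diamond={<}$. This formula is satisfiable on $(W,\le)$, so $\neg\chi\notin\Grz$.

Since the $p_x$ exclude each other, $\delta_W^\boxdot$ implies $\delta_W$ in $\mathbf K$. So if $\chi^\boxdot$ holds at a point of an arbitrary Kripke model, then $\delta_W$ holds at all points reachable in at most $d(A)$ steps. Induction on the NNF of $\neg A$ shows that $A'$ fails at the given point. Thus $\mathbf K\vdash A'\to\neg\chi^\boxdot$, and $\neg\chi\in L^\boxdot\setminus\Grz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $L^\boxdot\subseteq\Grz$, then $L$ is sound in $\mathfrak S$. If $L\subseteq\mathbf{Ver}$, then $L$ is sound in $\mathbb N$ with a hierarchy of inconsistent theories.

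Conversely, suppose that $L\not\subseteq\mathbf{Ver}$ is sound in $\mathfrak M$. We begin with Makinson's argument (see \cite{CZ}). Substituting constants into a member of $L\setminus\mathbf{Ver}$ gives a formula of $L$ that fails at every point without successors. Hence $\neg\Box\bot\in L$, and by normality $\neg\Box^m\bot\in L$ for all $m$.

By induction on $m$, the sentence $\Box_n^m\bot$ provably implies every reading of $\Box^{n+m}\bot$, because the indices in the outer $m$ layers are at least $n$. Since some reading of $\neg\Box^{n+m}\bot$ holds in $M$, the model has infinite height. Theorem \ref{upper} and Lemma \ref{boxdot} give $L^\boxdot\subseteq\Grz$.

Finally, if $\Box p\to p\in L$, then $L^\boxdot=L$ and $L\not\subseteq\mathbf{Ver}$.
\end{proof}

For the equivalence, normality was used only to obtain the formulas $\neg\Box^m\bot$.

\section{The Logic \textbf{S4}}
The embedding of reflexive frames in \cite{AT} assumes reflection between successive theories and soundness in $\mathbb N$. Here we use a Solovay function that must pass to a weaker theory at every move. Consistency is then enough, and $M$ may be arbitrary.

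\begin{lem}\label{lift}
Let $G$ be a frame, $r\in G$ and $N\ge1$. Let $P_x$, $x\in G$, be sentences, and let $H$ be the $\Sigma_1$ sentence
\[
\bigwedge\{\Box_{k+1}(P_x\to\Diamond_kP_y)\mid xRy,\ k<N\}.
\]
There are sentences $S_{x,k}$, for $x\in G$ and $k\le N$, such that $\IS$ proves the following, where $S_x=\bigvee_kS_{x,k}$:
\begin{itemize}
\item[$(i)$] exactly one $S_{x,k}$ holds, and $S_x\to\Box_0\bigvee_{y\ge x}S_y$;
\item[$(ii)$] $S_{x,k}\to\Diamond_j(S_{y,j}\wedge P_y)$, for $xRy$ and $j<k$;
\item[$(iii)$] $H\wedge S_{x,k}\to\Box_k\neg P_x$, for $k<N$;
\item[$(iv)$] $H\wedge\bigwedge_{rRx}\Diamond_{N-1}P_x\to S_{r,N}$.
\end{itemize}
\end{lem}
\begin{proof}
Apply Lemma \ref{sol} to $\{(r,N)\}\cup\{(x,k)\mid rRx,\ k<N\}$. Here $(x,k)\prec(y,j)$ means that $xRy$ and $j<k$, and $V_{(x,k)}=T_k+P_x$. For all other pairs put $S_{x,k}=\bot$. Then $(i)$ and $(ii)$ follow from (S1)--(S3).

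We prove $(iii)$ by induction on $k$. Argue in $\IS+H+S_{x,k}$. By $\Sigma_1$-completeness, $T_k$ proves $H$. By (S4) and the induction hypothesis, it therefore proves
\[
P_x\to\bigvee_{xRy,\ j<k}\Box_j\neg P_y.
\]
By $H$, it also proves $P_x\to\Diamond_jP_y$ for all these $y$ and $j$. So it proves $\neg P_x$. Finally, $(iv)$ follows from $(i)$ and $(iii)$.
\end{proof}

\begin{cor}\label{cluster}
If all the $P_x$ are the same sentence $P$, then $\IS+H$ proves $\Diamond_{N-1}P\to S_r$ and
\[
S_x\wedge\Diamond_kP\to\Diamond_k(S_y\wedge P)\qquad(xRy,\ k<N).
\]
\end{cor}
\begin{proof}
The first assertion follows from $(iv)$. By $(iii)$, $S_{x,i}\wedge\Diamond_kP$ is possible only for $i>k$, and then $(ii)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}$(i)$]
Suppose that $\C\nvDash\Box\neg\Box\bot\to\Box\bot$. Let $A\notin\mathbf{S4}$ fail at a point $r$ of a reflexive frame $G$, and let $N>d(A)$ be large. By Lemma \ref{crit}, some model in $\C$ satisfies $M\Vdash_{N+1}\Box\Diamond\top\wedge\Diamond\top$. Apply Corollary \ref{cluster} with $P=\top$. Then $M$ satisfies $H$, $\Diamond_N\top$, $S_r$, and $\Box_{k+1}(H\wedge\Diamond_k\top)$ for all $k<N$. So Lemma \ref{truth} applies with $Q_x=S_x$, and $M\Vdash_N\neg A$. Hence $\C\nvDash A$.

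The second assertion follows because $\mathbf{S4}$ refutes $\Box\neg\Box\bot\to\Box\bot$.
\end{proof}

\section{Cofinal Subframe Logics}
We associate a provability model with a frame. The hierarchy grows by reflection over the reflexive points, and it is constant over the irreflexive ones. The main task is to show that arbitrary arithmetical sentences can describe nothing more than covers of the frame, with a bound on the indices that does not depend on the frame.

\subsection{The Models}
Let $F$ be a frame with root $r$ whose clusters are singletons. Add a new least element $0$ to $(F,<)$ and apply Lemma \ref{sol} with every $V_a=U$. Write $P_u$ for the sentence assigned to $u\in F$. Since $U$ is sound, (S1) and (S4) show that $S_0$ is true. So by (S3), $U+P_r$ has a model $M_F$. Put
\[
\iota=\bigvee\{P_u\mid u\text{ irreflexive}\},\qquad
T_k=U_k+\{\iota\to\phi\mid\phi\text{ is an axiom of }U\},
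\]
and $\mathfrak M_F=(M_F,\{T_k\})$. Provably $T_k\subseteq U$, and $M_F\vDash T_k$ for all $k$.

\begin{lem}\label{F}
For every sentence $\phi$:
\begin{itemize}
\item[(F1)] $\IS\vdash\Box_k\phi\to\Box_0(\iota\to\phi)$;
\item[(F2)] $\IS\vdash P_u\to\Box_0\bigvee_{uRv}P_v$;
\item[(F3)] $T_{k+1}\vdash P_u\to(\Box_k\phi\to\phi)$, if $u$ is reflexive;
\item[(F4)] $T_{k+1}\vdash P_u\to\Diamond_kP_v$, if $uRv$.
\end{itemize}
\end{lem}
\begin{proof}
Provably $T_k\subseteq U\subseteq T_0+\iota$, which gives (F1). For reflexive $u$, (F2) follows from (S2). For irreflexive $u$, the sentence $P_u$ also implies $\Pr_U(\neg P_u)$, hence $\Box_0(\iota\to\neg P_u)$, hence $\Box_0\neg P_u$.

For (F3), $\Box_k\phi$ implies $\Pr_{U_k}(\neg\iota\to\phi)$, and $P_u$ implies $\neg\iota$. Now apply reflection. Finally, (F4) follows from (S3) if $u<v$, and from (F3) if $u=v$.
\end{proof}

Let $L$ be as in Theorem \ref{B}$(ii)$, with frames closed under covers. Let $\C_L$ be the class of all $\mathfrak M_F$, where $F$ is a rooted frame for $L$ whose clusters are singletons.

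\subsection{Soundness}
Fix a formula $C$ in NNF, a model $\mathfrak M_F$ and a substitution. In this subsection we consider only worlds $w$ that contain some $P_u$, and we write $\ell(w)=u$. Lemma \ref{F} has the following consequences.
\begin{itemize}
\item If $w\leadsto_0v$, then $\ell(v)$ is defined and $\ell(w)R\ell(v)$. If $\ell(v)$ is also irreflexive, then $w\leadsto_kv$ for every $k$.
\item If $T_{k+1}\subseteq w$ and $\ell(w)$ is reflexive, then $w\leadsto_kw$.
\end{itemize}
A set $\Theta\subseteq\Phi$ is \emph{realizable over} $u$ if it holds at a point $x$ of a Kripke model on a frame $G$, and some strict p-morphism from $G$ into $F$ sends $x$ to $u$.

\begin{lem}\label{glue}
Let $u\in F$, and let $\mathcal H$ be a nonempty family of Hintikka sets with the same box part $\Box\Gamma$. Suppose that $\Gamma^+$ is realizable over every $u'>u$. Call $E$ available if $\Gamma^+\cup\{E\}$ is realizable over some $u'$ with $uRu'$. Every member of $\mathcal H$ is realizable over $u$ in each of the following cases.
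\begin{itemize}
\item[$(i)$] $u$ is irreflexive, $\mathcal H=\{\Theta\}$, and $E$ is available whenever $\Diamond E\in\Theta$.
\item[$(ii)$] $u$ is reflexive, every member of $\mathcal H$ contains $\Gamma$, and whenever $\Diamond E\in\bigcup\mathcal H$, either $E$ is available or $E\in\bigcup\mathcal H$.
\end{itemize}
\end{lem}
\begin{proof}
Take the disjoint union of rooted models realizing $\Gamma^+$ over each $u'>u$, and of rooted models witnessing the availability of each available $E\in\Phi$. All their points satisfy $\Gamma$. Below them put one point for each $\Theta\in\mathcal H$, making exactly the atoms in $\Theta$ true there. The new points form an irreflexive singleton in case $(i)$ and a reflexive cluster in case $(ii)$. Sending them to $u$ gives a strict p-morphism. By induction on formulas, each new point satisfies its Hintikka set.
\end{proof}

\begin{lem}\label{real}
There is $n$, depending only on $C$, such that $t_n(w)$ is realizable over $\ell(w)$ for every world $w\supseteq T_n$.
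\end{lem}
\begin{proof}
Put $a_m=d+m(|\Phi|+d+3)$. We prove by induction on $m$ that the conclusion holds with $n=a_m$ for those $w$ for which $t_n(w)$ omits fewer than $m$ of the boxed formulas of $\Phi$. The case $m=0$ is vacuous, and $m=|\Phi|+1$ gives the lemma.

For the step, put
\[
a=a_m,\qquad b=a+|\Phi|+2,\qquad n=b+d+1=a_{m+1}.
\]
Let $w\supseteq T_n$, and suppose that the box part $\Box\Gamma$ of $t_n(w)$ omits at most $m$ boxed formulas. Every $v$ with $w\leadsto_0v$ satisfies $\Box\Gamma\subseteq t_n(v)$. Call a world $v\supseteq T_a$ \emph{settled} if the box part of $t_a(v)$ properly contains $\Box\Gamma$. For such $v$, the set $t_a(v)$ is realizable over $\ell(v)$ by the induction hypothesis.

Let $V=\{w\}\cup\{v\mid w\leadsto_bv\}$. For $v\in V$ define the Hintikka set
\[
\tau(v)=
\begin{cases}
t_b(v)&\text{if $\ell(v)$ is reflexive},\\
\{D\in\Phi\mid v\Vdash_{b+d(D)}D\}&\text{otherwise.}
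\end{cases}
\]
Then $t_n(v)\subseteq\tau(v)\subseteq t_b(v)\subseteq t_a(v)$. Moreover,
\begin{equation}\label{gam}
w\leadsto_bv\quad\text{implies}\quad\Gamma^+\subseteq\tau(v).
\end{equation}
This is immediate when $\ell(v)$ is reflexive. Otherwise it follows from $w\leadsto_{n-1}v$, since $n-1=b+d$.

\medskip\noindent\textbf{Claim.} For every $v\in V$, the set $\tau(v)$ is realizable over $u=\ell(v)$.\medskip

We use downward induction on $u$ in $(F,<)$. We may assume that $v$ is not settled, so the box part of $\tau(v)$ is $\Box\Gamma$. If $u'>u$, then (F4) gives $v'$ with $w\leadsto_bv'$ and $\ell(v')=u'$. By \eqref{gam} and the inner induction hypothesis, $\Gamma^+$ is realizable over $u'$. It remains to verify one of the cases of Lemma \ref{glue}.

1. Suppose that $u$ is irreflexive. If $\Diamond E\in\tau(v)$, choose $v'$ with $v\leadsto_{b+d(E)}v'$ and $v'\Vdash_{b+d(E)}E$. Then $w\leadsto_bv'$, $\ell(v')>u$ and $E\in\tau(v')$. By \eqref{gam} and the inner induction hypothesis, $E$ is available. So case $(i)$ applies to $\{\tau(v)\}$.

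2. Suppose that $u$ is reflexive. The $|\Phi|+2$ sets
\[
Z_k=\bigcup\{t_k(v')\mid v\leadsto_kv'\}\qquad(a\le k<b)
\]
form a decreasing sequence of subsets of $\Phi$. Choose $k$ with $a\le k<b-1$ and $Z_k=Z_{k+1}$, and put
\[
\mathcal H=\{t_{k+1}(v')\mid v\leadsto_{k+1}v',\ v'\text{ not settled}\}.
\]
Whenever $v\leadsto_{k+1}v'$, we have $\Gamma^+\subseteq t_{k+1}(v')$. So every member of $\mathcal H$ contains $\Gamma$ and has box part $\Box\Gamma$. Since $T_b\subseteq v$, we have $v\leadsto_{k+1}v$, and hence $\tau(v)\subseteq t_{k+1}(v)\in\mathcal H$.

Let $\Diamond E\in\bigcup\mathcal H$. Its witness is a $\leadsto_k$-successor of $v$, so $E\in Z_k=Z_{k+1}$. Thus $E\in t_{k+1}(v')$ for some $v'$ with $v\leadsto_{k+1}v'$. If $v'$ is not settled, then $E\in\bigcup\mathcal H$. If it is settled, then $E$ is available, because $\Gamma^+\cup\{E\}\subseteq t_a(v')$ and $uR\ell(v')$. So case $(ii)$ applies.

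This proves the claim. Taking $v=w$ completes the induction on $m$.
\end{proof}

\begin{thm}[Soundness]\label{sound}
If $A\in L$, then $\C_L\vDash A$.
\end{thm}
\begin{proof}
Take $n$ from Lemma \ref{real} for $C=\neg A$. Suppose that $M_F\Vdash_n\neg A$ for some $\mathfrak M_F\in\C_L$ and some substitution. Then $\neg A$ is realizable over the root of $F$, so $A$ fails on a cover of $F$. But that cover is a frame for $L$. Lemma \ref{crit} now gives the result.
\end{proof}

The proof also shows that indices of size $O(|A|^2)$ suffice.

\subsection{Completeness}
\begin{thm}[Completeness]\label{compl}
If $\C_L\vDash A$, then $A\in L$.
\end{thm}
\begin{proof}
Let $A\notin L$ fail at a root $g$ of a frame $G$ for $L$. Collapsing each cluster to a point gives a p-morphism $\pi:G\to F$ with $\mathfrak M_F\in\C_L$. Fix $N>d(A)$.

For irreflexive $y$, put $Q_y=P_{\pi y}$. For each reflexive $u\in F$, apply Corollary \ref{cluster} to the cluster $\pi^{-1}(u)$ with $P=P_u$, starting at $g$ if $u=\pi g$. Put $Q_y=S_y\wedge P_u$ for $y$ in this cluster. By (F4), the sentence $H$ is true, hence provable in $\IS$. Therefore
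\[
\IS\vdash\Diamond_kP_{\pi y}\to\Diamond_kQ_y\qquad(y\in G,\ k<N),
\]
and $M_F\vDash Q_g$. By (F2), $\IS\vdash Q_x\to\Box_0\bigvee_{xRy}Q_y$. By (F4), $T_{k+1}\vdash\Delta_k$ for $k<N$. Lemma \ref{truth} gives $M_F\Vdash_N\neg A$. As $N$ was arbitrary, $\C_L\nvDash A$.
\end{proof}

Theorems \ref{sound} and \ref{compl} prove Theorem \ref{B}$(ii)$.

\subsection{The Converse}
By Theorem \ref{known}$(ii)$, the next result completes the proof of Theorem \ref{B}$(iii)$.

\begin{thm}\label{conv}
If $L=\Log(\C)$ is a cofinal subframe logic, then its frames are closed under covers.
\end{thm}
\begin{proof}
Let $\pi:G\to F$ be a strict p-morphism onto a frame for $L$. By passing to generated subframes and unravelling, we may assume that $G$ has a root $r$ and that each set $\{x\mid x\le y\}$ in $G$ is linearly preordered.

Take atoms $p_u$ for $u\in F$, $s_x$ for $x\in G$, and $c_1,\dots,c_m$, where $m=|G|$. Define, by downward recursion,
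\[
\phi_x=
\begin{cases}
s_x\wedge p_{\pi x}&\text{if $x$ is reflexive},\\
s_x\wedge p_{\pi x}\wedge\bigwedge_{xRy}\Diamond\phi_y&\text{otherwise.}
\end{cases}
\]
Let $\gamma$ be the conjunction of the following formulas:
\begin{itemize}
\item[(a)] exactly one $s_x$ holds, and $s_x\to\Box\bigvee_{y\ge x}s_y$ for all $x$;
\item[(b)] $\phi_x\to\Diamond\phi_y$, for $x$ reflexive and $xRy$;
\item[(c)] exactly one $c_i$ holds, and $p_u\to\Diamond c_i$ for all $i$ and all reflexive $u$.
\end{itemize}
Put $\chi=p_{\pi r}\wedge\boxdot\delta_F$ and $C=\chi\wedge\phi_r\wedge\boxdot\gamma$.

\medskip\noindent\textbf{Claim 1.} $\neg C\notin L$.\medskip

Fix $N\ge d(C)$. Since $F$ refutes $\neg\chi$, Lemma \ref{crit} gives a model in $\C$ and a substitution $p_u\mapsto P_u$ with $M\Vdash_{N+1}\chi$. Interpret the $s_x$ by the sentences $S_x$ of Lemma \ref{lift}, applied to $G$ and the sentences $P_{\pi x}$. Interpret the $c_i$ by the sentences of Corollary \ref{cluster}, applied to a reflexive cluster of size $m$ and $P=\bigvee\{P_u\mid u\text{ reflexive}\}$. Both sentences $H$ hold in $M$, and hence in all its successors.

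Lemma \ref{lift}$(ii)$ and downward induction on $x$ give
\begin{equation}\label{phi}
S_{x,j}\wedge P_{\pi x}\in w\ \text{ and }\ d(\phi_x)\le k\le j\quad\text{imply}\quad w\Vdash_k\phi_x.
\end{equation}
By Lemma \ref{lift}$(iv)$, $M\vDash S_{r,N}$, so $M\Vdash_N\phi_r$.

Now suppose that $w$ contains both sentences $H$ and that $w\Vdash_k\delta_F$, where $d(\gamma)\le k\le N$. We check that $w\Vdash_k\gamma$. Part (a) follows from Lemma \ref{lift}$(i)$. For (b), let $x$ be reflexive and $S_{x,j}\wedge P_{\pi x}\in w$. Then $\Diamond_{k-1}P_{\pi x}\in w$, so $j\ge k$ by Lemma \ref{lift}$(iii)$. Lemma \ref{lift}$(ii)$ and \eqref{phi} give $w\Vdash_k\Diamond\phi_y$. For (c), if $u$ is reflexive and $P_u\in w$, then $\Diamond_{k-1}P\in w$, and Corollary \ref{cluster} applies.

This covers $w=M$ with $k=N$, and every $w$ with $M\leadsto_kw$ and $d(\gamma)\le k<N$. Hence $M\Vdash_NC$, and the claim follows from Lemma \ref{crit}.

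By the finite model property, $C$ holds at a root of a model on a frame $X$ for $L$. The theorem therefore follows from the next claim.

\medskip\noindent\textbf{Claim 2.} $G$ is a p-morphic image of a cofinal subframe of $X$.\medskip

The atoms $p_u$ define a p-morphism $f:X\to F$. The atoms $s_x$ define a map $g:X\to G$ that preserves $\le$. Let $Y=\{\xi\mid\xi\vDash\phi_{g\xi}\}$. The chosen root is in $Y$ and is sent to $r$, and $f=\pi g$ on $Y$.

The restriction of $g$ to $Y$ is a p-morphism onto $G$. The back condition follows from (b) and the definition of $\phi_x$. For the forth condition, the only case to check is $\xi R\eta$ with $g\xi=g\eta$. Then $f\xi=f\eta$ is reflexive, and so is $g\xi$, because $\pi$ is strict.

We extend this restriction to each final cluster $K$ of $X$ that is disjoint from $Y$. Take $\eta\in K$. The points $g\xi$, for $\xi\in Y$ with $\xi R\eta$, form a nonempty set of points $\le g\eta$. So this set has a $\le$-greatest member $x$. Since $\pi x\,R\,f\eta$, there is $y$ with $xRy$ and $\pi y=f\eta$.

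If $\eta$ is irreflexive, then $\eta$, $f\eta$ and $y$ have no successors, and we send $\eta$ to $y$. Otherwise all points $\geq f\eta$ lie in $f(K)$ and are reflexive, so all points $\geq y$ are reflexive. By (c), $|K|\ge m$, and we map $K$ onto a final cluster accessible from $y$.

By the choice of $x$, the extended map is still a p-morphism. Its domain meets every final cluster of $X$, so it is cofinal.
\end{proof}

The finite model property alone does not suffice in Theorem \ref{conv}. The following example is modelled on Japaridze's logic of $\Sigma_1$-sound but unsound theories (see \cite{AB}).

\begin{exam}\label{ex}
For a rooted reflexive frame $G$, let $G^\bullet$ be $G$ with a new irreflexive root $e$. Let $L$ be the logic of all the frames $G^\bullet$. It contains $\Box(\Box p\vee\Box q)\to\Box p\vee\Box q$. This formula fails at an irreflexive point below two incomparable reflexive points, and that frame covers the two-point frame $G^\bullet$. So the frames of $L$ are not closed under covers.

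Nevertheless, $L$ is the logic of a class. By Tarski's theorem, there are a true sentence $\theta$ and a model $M\vDash\IS+\neg\theta$ that satisfies all true $\Pi_1$ sentences. Put $T_n=U_n+\theta$ and $\C=\{(\mathbb N,\{T_n\}),(M,\{T_n\})\}$.

For soundness, let $A\in L$ and $C=\neg A$. The first model is reflexive in the sense of \cite{AT}, so $\mathbf{S4}$ is sound in it by the main theorem of that paper. Apply Lemma \ref{crit} to $\neg\bigwedge\Theta$ for each $\mathbf{S4}$-inconsistent $\Theta\subseteq\Phi$. We obtain $n$ such that, under every substitution, $t_n(\mathbb N)$ holds at a root of a model on a reflexive frame $G$. Since $M$ and $\mathbb N$ agree on $\Sigma_1$ sentences, $t_n(M)$ and $t_n(\mathbb N)$ have the same members of the forms $\Box D$ and $\Diamond D$. Hence $t_n(M)$ is satisfiable at $e\in G^\bullet$. So neither set contains $C$, and $\C\vDash A$.

For completeness, a formula outside $L$ fails on some $G^\bullet$, either at $e$ or at a root $r$ of $G$. Apply Corollary \ref{cluster} to $G$ and $r$ with $P=\top$ and any large $N$. Both $\mathbb N$ and $M$ satisfy $H$, $\Diamond_N\top$ and $S_r$. Put $Q_e=\neg\theta$ and $Q_x=S_x\wedge\theta$ for $x\in G$. Then Lemma \ref{truth} applies to $\mathbb N$ at $r$ and to $M$ at $e$.
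\end{exam}

\section{BHK Interpretations}
The propositional language has $\wedge,\vee,\to,\bot$, and $\neg A$ abbreviates $A\to\bot$. The translation $b$ of \cite{AT} commutes with $\wedge$ and $\vee$, and
\[
p^b=\Box p,\qquad\bot^b=\Box\bot,\qquad(A\to B)^b=\Box(A^b\to B^b).
\]
Following \cite{AT}, a \emph{BHK model} is a provability model with $M\vDash\neg\Box_{n+1}\Box_n\bot$ for all $n$. An intermediate logic $L$ \emph{has a BHK model} if $L^b=\{A^b\mid A\in L\}\subseteq\Log(\mathfrak M)$ for some BHK model $\mathfrak M$. The slow hierarchy is again the most generous model.

\begin{lem}\label{bhk}
An intermediate logic $L$ has a BHK model iff $L^b\subseteq\Lambda$.
\end{lem}
\begin{proof}
The model $\mathfrak S$ is a BHK model. By Theorems \ref{upper} and \ref{slow}, it remains to show that a BHK model of $\mathbf{IPC}$ has infinite height.

Let $t$ be an atom, and put $E_0=\bot$ and $E_{i+1}=t\to E_i$. By induction on $m$, the sentence $\Box_n^m\bot$ provably implies every reading of $E_{n+m}^b$. Interpret $t$ as $0=0$. Since $\mathbf{IPC}\vdash t\wedge E_{n+m}\to\bot$, some reading of the translation of this formula holds in $M$. Its outer index $k$ exceeds $n$, and it implies
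\[
\Box_k(\Box_n^m\bot\to\Box_{k-1}\bot).
\]
So $M\vDash\Box_n^{m+1}\bot$ would give $M\vDash\Box_k\Box_{k-1}\bot$, which is excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}$(i)$]
On a tree, with $R_\Box={\le}$ and $R_\Diamond={<}$, write $x\vDash^+B$ if $B^b$ holds at $x$, and $x\vDash^-B$ if $\neg B^b$ holds at $x$. Explicitly:
\begin{itemize}
\item $x\vDash^+p$ iff $p$ is true at all $y\ge x$, and $x\vDash^-p$ iff $p$ is false at some $y>x$. The same clauses apply to $\bot$, which is false everywhere.
\item $x\vDash^+B\to D$ iff every $y\ge x$ satisfies $y\vDash^-B$ or $y\vDash^+D$.
\item $x\vDash^-B\to D$ iff some $y>x$ satisfies $y\vDash^+B$ and $y\vDash^-D$.
\end{itemize}
For $\wedge$ and $\vee$, the relations $\vDash^+$ and $\vDash^-$ behave as classical truth and falsity. By Lemma \ref{bhk}, there are two things to prove.

\medskip\noindent 1. \emph{$\mathbf{KC}^b\subseteq\Lambda$.} Suppose that $r\vDash^-A$ on a tree $W$. Add a greatest element $\infty$ to $(W,\le)$. Define an intuitionistic Kripke model in which $\infty$ forces every atom, and $x\in W$ forces $p$ iff $x\vDash^+p$.

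At a leaf of $W$, the relation $\vDash^-$ holds for no formula. It follows by induction on $B$ that $\infty$ forces $B$ whenever $x\vDash^+B$ for some $x$. Indeed, if $x\vDash^+B\to D$, then $y\vDash^+D$ at any leaf $y\ge x$.

A simultaneous induction now shows that $x$ forces $B$ if $x\vDash^+B$, and does not force $B$ if $x\vDash^-B$. In the positive case of an implication, the preceding paragraph takes care of $\infty$. So $r$ does not force $A$, and $A\notin\mathbf{KC}$.

\medskip\noindent 2. \emph{If $L\not\subseteq\mathbf{KC}$, then $L^b\not\subseteq\Lambda$.} By Theorem \ref{known}, some $\bot$-free $A\in L$ fails at the root $r$ of an intuitionistic model on a tree $W$. By duplicating subtrees, we may assume that every non-leaf has at least two children. We use a variant of the Jankov--de Jongh formula of $W$. Take atoms $f$ and $q_x$, $x\in W$, and put $N_x=f\vee\bigvee_{y\not\le x}q_y$. Let $B$ be the conjunction of $q_r$ and all formulas
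\[
q_y\wedge q_z\to f\quad(y,z\text{ incomparable}),\qquad(q_y\to N_y)\to N_x\quad(x<y).
\]
Put $J=B\to N_r$.

We first show that $J\in L$. Let $D\mapsto D^*$ substitute $f\vee\bigvee\{q_x\mid x\text{ forces }p\}$ for each $p$. Consider an intuitionistic model whose root forces $B$ but not $N_r$. If $\xi$ does not force $f$, then $\{y\mid\xi\text{ forces }q_y\}$ is a nonempty chain. Let $g\xi$ be its greatest element. The map $g$ is monotone and sends the root to $r$.

Such a point $\xi$ does not force $N_{g\xi}$. So for $y>g\xi$ it does not force $q_y\to N_y$, and there is $\eta\ge\xi$ with $g\eta=y$. By induction on $\bot$-free $D$, a point $\xi$ forces $D^*$ iff it forces $f$ or $g\xi$ forces $D$. In particular, the root does not force $A^*$. Hence $\mathbf{IPC}\vdash A^*\to J$, and $J\in L$.

Next we show that $J^b\notin\Lambda$. Add a new root $r_0$ below $r$, and add two points $z<z'<z''$ above each leaf $z$. Make $q_y$ true exactly at the points $\ge y$, and make $f$ true exactly at the points $z''$.

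Every $y\in W$ satisfies $y\vDash^+q_y$ and $y\vDash^-N_y$. Indeed, $f$ fails at every child of $y$, and for $z\not\le y$ in $W$ the atom $q_z$ fails at any child of $y$ other than $z$. We now check the two kinds of implications in $B$ at a point $\xi\ge r$.
\begin{itemize}
\item Let $y,z$ be incomparable. If $\xi$ is a leaf of the new tree, then $\xi\vDash^+f$. Otherwise $\xi\vDash^-q_y\wedge q_z$, since no point makes both atoms true.
\item Let $x<y$ in $W$. If $\xi\le x$, then $y$ witnesses $\xi\vDash^-q_y\to N_y$. Otherwise, since $x$ is not a leaf of $W$, there is $z\in W$ with $z\le\xi$ and $z\not\le x$. Then $\xi\vDash^+N_x$.
\end{itemize}
Thus $r\vDash^+B$ and $r\vDash^-N_r$. So $r_0\vDash^-J$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}$(ii)$]
Suppose that $L=\{A\mid\C\vDash A^b\}$ is an intermediate logic. Let $A\notin\mathbf{IPC}$ fail at the root $r$ of a finite intuitionistic model $(W,\le)$, and let $N>d(A^b)$.

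The formula $\neg\neg t\to\neg t$ is not classically valid, so it is not in $L$. By Lemma \ref{crit}, there are a model in $\C$, a substitution and a world $w$ such that $M\leadsto_{N+1}w$ and
\[
w\Vdash_{N+1}\Box\big(\Diamond(\Box t\wedge\Diamond\top)\vee\Box\bot\big)\wedge\Diamond(\Box t\wedge\Diamond\top).
\]
Put $P=\Diamond_0\top$. Then $w$ contains $\Diamond_NP$ and $\Box_{k+1}(P\to\Diamond_kP)$ for $1\le k<N$.

Let $T'_0=T_0$ and $T'_k=T_k+P$ for $k\ge1$, with diamonds $\Diamond'_k$. Apply Corollary \ref{cluster} to this hierarchy, the frame $(W,\le)$ and the sentence $\top$. Then $w$ contains $H$, $\Diamond'_{N-1}\top$ and $S_r$. Change the substitution to $p^\sigma=\bigvee\{S_x\mid x\text{ forces }p\}$. The relations $\Vdash_k$ and $\leadsto_k$ still refer to the original hierarchy.

\medskip\noindent\textbf{Claim.} Let $d(B^b)\le k\le N$, and let $v$ contain $H$, $S_x$ and $\Diamond'_{k-1}\top$. Then $v\Vdash_kB^b$ if $x$ forces $B$, and $v\Vdash_k\neg B^b$ otherwise.\medskip

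We use induction on $B$. The world $v$ contains $\Box_0\bigvee_{y\ge x}S_y$, and it contains $\Diamond'_{k-1}S_y$ for every $y\ge x$. This settles atoms and $\bot$. The cases of $\wedge$ and $\vee$ are immediate.

Let $B=D\to E$. Note that if $v\leadsto_jv'$, $1\le j<k$ and $P\in v'$, then $v'$ contains $H$ and $\Diamond'_{j-1}\top$.

Suppose that $x$ forces $B$, and let $v\leadsto_jv'$ with $d(B^b)-1\le j<k$. If $P\in v'$, the induction hypothesis gives $v'\Vdash_j\neg D^b\vee E^b$. If $P\notin v'$, then $\Box_0\bot\in v'$. So $v'\Vdash_jE^b$, because $E^b$ is built from boxed formulas by $\wedge$ and $\vee$. Hence $v\Vdash_kB^b$.

Suppose instead that some $y\ge x$ forces $D$ but not $E$. Since $k\ge2$, there is $v'$ with $v\leadsto_{k-1}v'$ that contains $P$ and $S_y$. The induction hypothesis gives $v'\Vdash_{k-1}D^b\wedge\neg E^b$. This proves the claim.

In particular, $w\Vdash_N\neg A^b$. Interpreting a new atom $s$ as $0=0$, we obtain $M\Vdash_{N+1}\neg(s\to A)^b$. As $N$ was arbitrary, $s\to A\notin L$, and so $A\notin L$. Thus $L=\mathbf{IPC}$.
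\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} A. Akbar Tabatabai, Provability interpretation of propositional and modal logics, arXiv:1704.07677, 2017.
\bibitem{AT2} A. Akbar Tabatabai, Provability logics of hierarchies, \emph{Advances in Modal Logic} 14, 2022. Earlier version: arXiv:1704.07678.
\bibitem{AT3} A. Akbar Tabatabai, Russellian propositional logic and the BHK interpretation, arXiv:1704.07679, 2017.
\bibitem{Art} S. Artemov, Explicit provability and constructive semantics, \emph{Bull. Symbolic Logic} 7 (2001), 1--36.
\bibitem{AB} S. Artemov and L. Beklemishev, Provability logic, \emph{Handbook of Philosophical Logic}, 2nd ed., vol. 13, Springer, 2005.
\bibitem{Bek} L. Beklemishev, Bimodal logics for extensions of arithmetical theories, \emph{J. Symbolic Logic} 61 (1996), 91--124.
\bibitem{Bo} G. Boolos, \emph{The Logic of Provability}, Cambridge University Press, 1993.
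\bibitem{CZ} A. Chagrov and M. Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.
\bibitem{G} K. G\"odel, Eine Interpretation des intuitionistischen Aussagenkalk\"uls, \emph{Ergebnisse eines mathematischen Kolloquiums} 4 (1933), 39--40.
\bibitem{Ja} V. A. Jankov, The calculus of the weak ``law of excluded middle'', \emph{Math. USSR Izvestiya} 2 (1968), 997--1004.
\bibitem{JY} D. de Jongh and F. Yang, Jankov's theorems for intermediate logics in the setting of universal models, \emph{Logic, Language, and Computation (TbiLLC 2009)}, Springer, 2011, 53--76.
\bibitem{MS} M. Mojtahedi and B. Sierra Miranda, Provability models, arXiv:2510.06696, 2025.
\bibitem{So} R. Solovay, Provability interpretations of modal logic, \emph{Israel J. Math.} 25 (1976), 287--304.
\bibitem{Z} M. Zakharyaschev, Canonical formulas for K4. Part II: Cofinal subframe logics, \emph{J. Symbolic Logic} 61 (1996), 421--449.
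\end{thebibliography}
\end{document}
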